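\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\CM}{{\mathcal M}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CX}{{\mathcal X}}
\newcommand{\CY}{{\mathcal Y}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\PP}{{\mathbb P}^1}
\newcommand{\Aa}{{\mathbb A}^1}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\E}{{\vec E}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Cent}{Cent}

\title{The $p$-rank stratification of $p$-group covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

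\begin{document}
\maketitle

\begin{abstract}
For an arbitrary finite $p$-group $G$, we study the $p$-rank strata of the moduli space of
$G$-covers of the projective line in characteristic $p$. We attach to each irreducible
component a multi-set of local invariants, determine which multi-sets occur, and express the
dimension of the component in terms of them. We prove that the multi-set determines the
component if $G$ has nilpotency class at most two, and also, for any $G$, unless the cover has
two Artin-Schreier quotients of $p$-rank $0$ with different branch points. Examples show that
both conditions are sharp. The local invariants are made explicit when the inertia groups are
abelian. We also treat base curves of any genus.\\
Keywords: wild ramification, $p$-group, curve, moduli, $p$-rank.\\
MSC: 14H10, 14H30, 14G17.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a finite $p$-group $G$.
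A {\it $G$-curve} is a smooth projective connected curve $Y$ with a faithful action of $G$.
For $g\geq 2$, let $\CM_{g,s}(G)$ be the reduced moduli stack of $G$-curves of genus $g$ and
$p$-rank $s$ such that $Y/G$ has genus $0$. For $G=\ZZ/p$, Pries and Zhu \cite[Thm.\ 1.1]{PZ}
showed that the irreducible components are indexed by the multi-sets of conductors at the branch
points, and they computed the dimensions. Dang and Hippold \cite{DH} extended this to $\ZZ/p^n$.

This paper treats all $p$-groups. The conductor is replaced by the following invariant.
For a subgroup $I\neq 1$ of $G$ and $\gamma \geq 0$, let $\CK(I,\gamma)$ be the moduli space of
connected $I$-covers $Z\to\PP$ of genus $\gamma$, branched only at $\infty$, with a marked point
above $0$. A {\it local component} is an irreducible component of some $\CK(I,\gamma)$, taken up
to conjugation by $G$. Given a multi-set $\E=\{C_1,\ldots,C_r\}$ of local components, write
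$I_j$, $\gamma_j$ and $\delta_j$ for the group, the genus and the dimension of $C_j$.
Let $\Omega_{g,s}(G)$ be the set of those $\E$ for which the $I_j$ generate $G$ and
\[
s=1-|G|+\sum_{j=1}^r\big(|G|-[G:I_j]\big),\qquad g=s+\sum_{j=1}^r[G:I_j]\gamma_j .
\]
Let $\CM_\E$ be the locus of $G$-curves of {\it type} $\E$, meaning that there are $r$ branch
points and the germs of the cover there belong to $C_1,\ldots,C_r$ (Section \ref{Slocal}).
The entry $C_j$ is {\it essential} if some homomorphism $G\to\ZZ/p$ is nonzero on $I_j$ and zero
on every $I_i$ with $i\neq j$. Equivalently, some $\ZZ/p$-quotient of the cover is branched at the
$j$th point alone. Let $d(G)$ be the minimal number of generators of $G$. The main result is:

\begin{theorem}\label{T1}
Let $G$ be a finite $p$-group and let $g\geq 2$.
\begin{enumerate}
\item For each $\E\in\Omega_{g,s}(G)$, the locus $\CM_\E$ is a nonempty union of irreducible
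components of $\CM_{g,s}(G)$, all of dimension
\[ -3+\sum_{j=1}^r(\delta_j+1). \]
Each irreducible component of $\CM_{g,s}(G)$ lies in exactly one $\CM_\E$.
\item The locus $\CM_\E$ is irreducible if $G$ has nilpotency class at most two, or if $\E$ has at
most one essential entry.
\item If $\E$ has $m\geq 2$ essential entries, then $m\leq d(G)$ and $\CM_\E$ has at most
$|G|^{m-1}$ irreducible components.
\end{enumerate}
\end{theorem}

The local components with abelian group can be listed. Call a chain of abelian $p$-groups
$I=I^1\supseteq I^2\supseteq\cdots$ {\it admissible} if $I\neq 0$, if $I^n=0$ for large $n$, and if
$I^{pn}=I^{pn+1}+pI^n$ for all $n\geq 1$.

\begin{corollary}\label{C1}
The local components with abelian group correspond to the conjugacy classes of admissible
chains in $G$, with
\[
\gamma=\frac12\sum_{n\geq 2}\big(|I|-[I:I^n]\big),\qquad \delta=\sum_{p\nmid n}\log_p|I^n| .
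\]
In particular, for abelian $G$, the irreducible components of $\CM_{g,s}(G)$ correspond to the
multi-sets of admissible chains which generate $G$ and yield the given $g$ and $s$. The component
for $\{I_1^\bullet,\ldots,I_r^\bullet\}$ has dimension $r-3+\sum_j\sum_{p\nmid n}\log_p|I_j^n|$.
\end{corollary}

It is natural to hope that $\CM_\E$ is always irreducible, as it is for cyclic groups. This is
false, and it fails as soon as both hypotheses of Theorem \ref{T1}(2) fail.

\begin{theorem}\label{T2}
\begin{enumerate}
\item For every $p$, there are a $p$-group of class three and a type $\E$ with two entries such
that $\CM_\E$ is reducible.
\item Let $p$ be odd and $c\geq 1$. Let $W_1,\ldots,W_r$ be nonzero subspaces spanning a finite
$\FF_p$-vector space $W$. Suppose $W_j\not\subset\sum_{i\neq j}W_i$ for $j=1,2$. Then there are a
$p$-group $G$ with Frattini quotient $W$ and a type $\E$ of ordinary $G$-curves such that $I_j$ maps
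isomorphically to $W_j$ and $\CM_\E$ has at least $c$ irreducible components.
\end{enumerate}
\end{theorem}

Theorem \ref{T1} has an analogue in which $Y/G$ has any genus $h$ and any $p$-rank $f$
(Proposition \ref{Pdim} and Theorem \ref{Tirr}). The type then also records a component of a moduli
space of unramified covers, and the dimension is $2h-3+f+\sum_j(\delta_j+1)$. If $f>d(G)$, then the
type determines the component with no condition on $G$ or on the ramification.

Here is some context. Harbater \cite[Prop.\ 2.7]{Ha} proved that a $p$-group cover of a fixed curve
is determined up to finite ambiguity by its germs at the branch points; see also \cite{Katz,Zh},
and \cite{TY} for moduli of germs. Proposition \ref{Pglue} is a version of his theorem for families
of nodal curves. The dimension formula is what this, or the local-global principle of \cite{BM},
leads one to expect; for ordinary curves compare \cite{CK}. The main new point is the monodromy of
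the finite ambiguity. In characteristic $0$, the Conway-Parker theorem \cite[Appendix]{FV} answers
the corresponding question when there are many branch points of each kind, and the answer involves
the Schur multiplier. Theorem \ref{T1}(2) involves no multiplier, and two branch points of each kind
suffice. Class two also appears in the local-global principle of Gundlach and Seguin
\cite{GS1,GS2}, which counts extensions of $\FF_q(x)$ by their last ramification jumps.

Some problems are left unsolved. We do not list the local components with non-abelian group or the
components of the spaces of unramified covers, and in case (3) of Theorem \ref{T1} we do not find
the exact number of components.

The paper is organized as follows. Section \ref{S2} develops the local theory. Section \ref{S3}
contains the proofs of Theorem \ref{T1} and Corollary \ref{C1} and treats base curves of all genera.
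Theorem \ref{T2} is proved in Section \ref{S4}, which ends with some questions.

\section{Local components and $p$-group covers}\label{S2}

Geometric points take values in algebraically closed extensions $K$ of $k$. A {\it trait} is a
complete discrete valuation ring over $k$ with algebraically closed residue field. Groups act on
torsors on the right, and $\wp(y)=y^p-y$. We often use the fact that a subset of a $p$-group
generates it if and only if no nonzero homomorphism to $\ZZ/p$ kills the subset. In particular,
generators can be replaced by conjugates.

\subsection{Specialization}

\begin{lemma}\label{Lequi}
Let $Y$ be a $G$-curve over a trait $R$ whose two geometric fibres have the same $p$-rank. Then the
fibres of $Y/G$ have the same $p$-rank. After a finite extension of $R$, the ramification points form
disjoint sections, along which the inertia groups and their ramification filtrations are constant.
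\end{lemma}

\begin{proof}
For $A\subset G$, the curve $Y/A$ is smooth over $R$ \cite[p.\ 508]{KM}, and its Jacobian is an
isogeny factor of that of $Y$. The $p$-ranks of this factor and of a complement cannot rise under
specialization, so both are constant.

Let $y$ be a point of the special fibre with inertia group $I\neq 1$. For $1\neq\tau\in I$, the fixed
scheme of $\tau$ is a relative Cartier divisor, so some generic fixed point of $\tau$ specializes
to $y$. If $\tau$ has order $p$, then it has equally many fixed points on both fibres, by the
Deuring-Shafarevich formula \cite[Cor.\ 1.8]{Crew}. So that generic point is unique. By taking
powers, it is unique for all $\tau\neq 1$. Let $y'$ be this point for a central element of $I$ of
order $p$. By uniqueness, $I$ fixes $y'$. Hence, near $y$, the fixed divisor of each $\tau\neq1$ is a
multiple of the closure of $y'$. The multiplicities determine the ramification filtration on both
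fibres.
\end{proof}

\begin{lemma}\label{Lgood}
Let $X$ be a smooth projective curve over a trait $R$, and let $Y^\circ$ be a $G$-torsor on the
complement of finitely many disjoint sections. Suppose the geometric fibres of $Y^\circ$ are connected
and their smooth compactifications have the same genus. After a finite extension of $R$, the torsor
extends to a $G$-curve over $R$.
\end{lemma}

\begin{proof}
Extend $R$ so that the normalization $Y$ of $X$ in $Y^\circ$ has smooth generic fibre. Its special
fibre is irreducible and generically reduced, hence reduced since $Y$ is normal. By flatness, the
arithmetic genus of this fibre equals its geometric genus. So it is smooth.
\end{proof}

Thus a family of such torsors over a noetherian scheme $B$ gives a map from the points of $B$ to the
moduli space which respects specialization. If $B$ is irreducible, so is the closure of the image.
If $B$ is a variety, the map is a morphism on a purely inseparable cover of a dense open subset, so
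the dimension of the image can be computed from the fibres as usual.

\subsection{Gluing germs of covers}

\begin{notation}\label{Nglue}
Let $B$ be a noetherian $k$-scheme and let $X\to B$ be a projective flat family of connected nodal
curves. Suppose the $p$-rank $f=\dim H^1_{\text{\'et}}(X_b,\ZZ/p)$ of the geometric fibres is
constant. Let $x_1,\ldots,x_r$, with $r\geq 1$, be disjoint sections in the smooth locus, with
local parameters $t_j$. Put $D=\sum x_j$ and $U=X-D$. Let $L_j$ be a $G$-torsor over
$\CO_B((t_j))$, that is, a compatible system of torsors over $R((t_j))$ for the affine opens
$\Spec R\subset B$. A {\it gluing} is a $G$-torsor $Y$ on $U$ together with isomorphisms from each
$L_j$ to the germ of $Y$ at $x_j$. Gluings have no nontrivial automorphisms. Let $H_G$ be the functor
of gluings on $B$-schemes.
\end{notation}

If $L_j$ is the trivial torsor, then the datum at $x_j$ amounts to an \'etale extension of $Y$ across
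$x_j$ and a point $y_j$ above $x_j$, by \cite{BL}.

\begin{proposition}\label{Pglue}
The functor $H_G$ is a finite \'etale $B$-scheme of degree $|G|^{f+r-1}$. For each quotient $Q$ of
$G$, with the induced local torsors, the morphism $H_G\to H_Q$ is surjective.
\end{proposition}

\begin{proof}
Adding a section with trivial local torsor replaces $H_G$ by a $G$-torsor over it. Working \'etale
locally, we may therefore assume that $B$ is affine and $D$ is ample, so that $U$ is affine. Let
$A\subset G$ be central of order $p$. By induction it is enough to show that $H_G\to H_{G/A}$ is finite
\'etale of degree $p^{f+r-1}$.

Fix a $G/A$-gluing over a ring $R$. Its torsor lifts to a $G$-torsor $Y_0$, because
$H^2_{\text{\'et}}(U_R,\ZZ/p)=0$. The isomorphisms from $L_j$ to the germ of $Y_0$ which lift the
given ones form an $A$-torsor, say $\wp(v_j)=c_j$ with $c_j\in R((t_j))$. Over an $R$-algebra $R'$,
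every other lift is a twist of $Y_0$ by an Artin-Schreier torsor. So a lift of the gluing is a pair
$(a,v)$, with $a\in\CO(U_{R'})$ and $v\in\bigoplus R'((t_j))$, such that $\wp(v)=c+a$. Pairs are taken
modulo $(\wp(e),e)$ for $e\in\CO(U_{R'})$. Equivalently, a lift is a solution of $\wp(v)=c$ in
$\big(\bigoplus R'((t_j))\big)/\CO(U_{R'})$.

The $R$-module $M=H^1(X_R,\CO(-D))$ is finite projective, and there is an exact sequence
\[
0\to\bigoplus t_jR'[[t_j]]\to\Big(\bigoplus R'((t_j))\Big)\Big/\CO(U_{R'})\to M\otimes_RR'\to0
\]
compatible with Frobenius. The map $\wp$ is bijective on the first term. So the lifts are represented
by a fibre of the \'etale endomorphism $\wp$ of the vector group $M$. On geometric fibres this
endomorphism is surjective, and its kernel has order $p^\rho$, where $\rho$ is the stable rank of
Frobenius on $H^1(\CO(-D))$. The exact sequence $0\to K^{r}/K\to H^1(\CO(-D))\to H^1(\CO)\to0$ gives
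$\rho=f+r-1$. Finally, a separated \'etale morphism of constant finite degree is finite.
\end{proof}

For $X=\PP$ and $D=\infty$, the degree is $1$. This is the theorem of Harbater, Katz and Gabber
\cite{Ha,Katz}: with $t=1/x$, every $G$-torsor over $\CO_B((t))$ has a unique {\it canonical
extension} to $\Aa_B$. Applying this to subgroups shows that, over $K$, a germ is connected if and only
if its canonical extension is.

\subsection{Local components}\label{Slocal}

The pointed covers $(Z,z)$ in the definition of $\CK(I,\gamma)$ have no nontrivial automorphisms. So
the usual Hilbert scheme construction gives a fine moduli space of finite type over $k$, which we take
with its reduced structure. The curves $Z$ have $p$-rank $0$. By Lemma \ref{Lequi}, the ramification
filtration at $\infty$ is locally constant on $\CK(I,\gamma)$. For each irreducible component $C$,
choose a normal irreducible variety $\tilde C$ with a finite surjection to $C$.

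Consider a nontrivial $G$-torsor over $K((t))$. Choose a point above $0$ on its canonical extension.
The connected component through that point gives a $K$-point of some $\CK(I,\gamma)$, well defined up
to conjugation by $G$. The germ {\it belongs to} $C$ if some conjugate of this point lies on $C$.

\begin{lemma}\label{Lparam}
Whether a germ belongs to $C$ does not depend on the parameter $t$.
\end{lemma}

\begin{proof}
Let $\theta=\lambda t+\cdots\in K[[t]]$ with $\lambda\neq0$. Let $B$ be the product of $\tilde C_K$ with
$\{v\in\Aa_K: 1-v+v\lambda\neq0\}$. Pull back the universal germ on $\tilde C$ by
$t\mapsto(1-v)t+v\theta$, and take the canonical extension. Its geometric fibres are connected of genus
$\gamma$. Its fibre above $x=0$ is an $I$-torsor on $B$ with a section over $v=0$. The connected
component $B'$ containing this section is irreducible, surjects onto $B$, and carries a family of
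pointed covers. By Lemma \ref{Lgood}, the image of $B'$ in $\CK(I,\gamma)$ has irreducible closure. This
closure contains $C$, so it equals $C$. Now put $v=1$.
\end{proof}

\subsection{Abelian inertia groups}

The next result is a geometric form of standard Artin-Schreier-Witt theory. Over finite fields, the
same parametrization is used in \cite[Section 3]{KW} and \cite{Gu}.

\begin{proposition}\label{Pab}
Let $I\neq0$ be abelian. The ramification filtration in the upper numbering gives a bijection from the
irreducible components of $\coprod_\gamma\CK(I,\gamma)$ to the admissible chains starting with $I$. The
genus and the dimension are as in Corollary \ref{C1}.
\end{proposition}

\begin{proof}
Let $W(K)$ be the ring of Witt vectors, $F$ the Frobenius, and $[\,\cdot\,]$ the Teichm\"uller lift. Each
pointed $I$-torsor on $\Aa_K$ has a unique equation
\[
Fy-y=\sum_{p\nmid m}a_m[x^m],\qquad a_m\in I\otimes_{\ZZ_p}W(K),
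\]
with almost all $a_m$ zero; this follows by d\'evissage from the case $I=\ZZ/p$. Consider a Witt vector
of length $l$ whose only nonzero entry is $cx^m$, in position $i$, with $p\nmid m$ and $0\leq i<l$. Its
last upper jump is $mp^{l-1-i}$ \cite[Thm.\ 1.1]{Ga}. These numbers are distinct for distinct $(m,i)$.
Hence the last jump of a character $\chi$ of $I$ is the largest $mp^i$ such that $p^i\chi(a_m)\neq0$.
Let $\langle a\rangle$ be the smallest subgroup $A$ with $a\in A\otimes W(K)$. By duality, the
ramification groups of the torsor are
\[
I_a^n=\sum_{mp^i\geq n}p^i\langle a_m\rangle .
\]
They satisfy $I_a^{pn}=I_a^{pn+1}+pI_a^n$, and $\langle a_m\rangle\subset I_a^m$.

Conversely, fix an admissible chain $I^\bullet$. Induction on $i$ gives
$I^{mp^i}=I^{mp^i+1}+p^iI^m$. If $a_m\in I^m\otimes W(K)$ for all $m$, then $I_a^n\subset I^n$ for all
$n$. Equality is an open condition, and it holds when $\langle a_m\rangle=I^m$ for all $m$. Writing
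each $I^m$ as a sum of cyclic groups identifies $\prod_{p \nmid m} I^m\otimes W(K)$ with the $K$-points
of an affine space of dimension $\sum_{p\nmid m}\log_p|I^m|$, over which the equation defines a family
of torsors. A dense open subset of it parametrizes bijectively the covers with filtration
$I^\bullet$. By Lemma \ref{Lgood}, these form a single component, of the stated dimension. The formula
for $\gamma$ is the conductor-discriminant formula.
\end{proof}

\section{Moduli spaces of $p$-group covers}\label{S3}

Let $g\geq2$, and let $\CM^h_{g,s}(G)$ be the reduced stack of $G$-curves of genus $g$ and $p$-rank $s$
whose quotient has genus $h$. In this section, we divide it according to type and then study each type
by a monodromy argument.

\subsection{Types and their dimensions}\label{Sdim}

\begin{notation}\label{Ntype}
A {\it type} $\E$ consists of a multi-set $\{C_1,\ldots,C_r\}$ of local components and an irreducible
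component $\Sigma$ of the stack of connected \'etale $G/N$-covers of curves of genus $h$ and $p$-rank
$f$. Here $0\leq f\leq h$, and $N$ is the normal subgroup generated by the $I_j$. If $N=G$, then
$\Sigma$ is a component of the moduli space of curves of genus $h$ and $p$-rank $f$. If $h=0$, then
necessarily $N=G$, and $\Sigma$ carries no information. A $G$-curve $Y$ lies in $\CM_\E$ if $Y\to Y/G$
has $r$ branch points, whose germs belong to $C_1,\ldots,C_r$ in some order, and $Y/N\to Y/G$ lies in
$\Sigma$.
\end{notation}

By the Deuring-Shafarevich and Riemann-Hurwitz formulas, such a curve has
\begin{align*}
s&=1+|G|(f-1)+\sum_j\big(|G|-[G:I_j]\big),\\
g&=s+|G|(h-f)+\sum_j[G:I_j]\gamma_j .
\end{align*}
So $\CM^h_{g,s}(G)$ is covered by the loci $\CM_\E$ for the finitely many types satisfying these equations.

\begin{proposition}\label{Pdim}
Each of these loci $\CM_\E$ is a nonempty union of irreducible components of $\CM^h_{g,s}(G)$, all of
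dimension $2h-3+f+\sum_j(\delta_j+1)$. No component belongs to two types.
\end{proposition}

\begin{proof}
First, $\CM_\E$ is stable under specialization in $\CM^h_{g,s}(G)$. Indeed, let $Y$ be a $G$-curve over
a trait $R$, of constant $p$-rank, with generic fibre in $\CM_\E$. By Lemma \ref{Lequi}, we may assume
that the branch points form disjoint sections, with constant inertia groups and filtrations. Then
$Y/N\to Y/G$ is \'etale, so its special fibre lies in $\Sigma$. Lemma \ref{Lgood}, applied to a
connected component of the canonical extension of the germ over $R((t_j))$, shows that the special germ
belongs to $C_j$.

By Proposition \ref{Pglue} with a trivial local torsor, $\Sigma$ maps with finite fibres onto a component
of the space of curves of genus $h$ and $p$-rank $f$. For $h\geq2$ this component has dimension $2h-3+f$
\cite[Thm.\ 2.3]{FvdG}. If $r=0$, then $\CM_\E=\Sigma$ and we are done, so let $r\geq1$. Let $a$ be
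$3$, $1$ or $0$ according as $h=0$, $h=1$ or $h\geq2$. There is a normal irreducible variety $S$ of
dimension $2h-3+f+a$, with a family of $G/N$-covers $X'\to X$, in which each member of $\Sigma$ occurs a
finite nonzero number of times. For $h=0$ take a point. Otherwise apply \cite[Thm.\ 16.6]{LMB}, after
marking an origin if $h=1$.

Let $\Conf_r(X/S)$ be the space of $r$ distinct ordered points in the fibres of $X$. Cover it by finitely
many open sets $T$ on which local parameters $t_j$ exist. Over $B_T=T\times\prod\tilde C_j$, let $L_j$ be
induced from the universal germ on $\tilde C_j$. The torsors $L_j/N$ are trivial, so there is a morphism
$\prod_j x_j^*X'\to H_{G/N}$ of finite \'etale $B_T$-schemes. Let $H_T\subset H_G$ be the preimage of its
image. By Proposition \ref{Pglue}, $H_T\to B_T$ is finite, \'etale and surjective.

The torsor at a geometric point of $H_T$ is connected, since its monodromy group surjects onto $G/N$ and
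contains a conjugate of each $I_j$. So it defines a point of $\CM_\E$. By Lemma \ref{Lparam}, all points
of $\CM_\E$ arise in this way. Call the images of the generic points of the $H_T$ the {\it generic members}
of $\CM_\E$. By Lemma \ref{Lgood} and the first paragraph, $\CM_\E$ is the union of their closures.

Up to finite ambiguity, a point of $H_T$ above a given $Y$ is an isomorphism of $Y/G$ with one of finitely
many fibres of $X$, subject to an open condition. As ${\rm Aut}(Y)$ is finite, the fibres of
$H_T\to\CM_\E$ have pure dimension $a$. So the closure of each generic member has dimension
$\dim B_T-a$, as claimed. Finally, a generic member gives the generic points of $\Sigma$ and of the $C_j$.
So it lies in no other closed set $\CM_{\E'}$, and its closure is a component of $\CM^h_{g,s}(G)$.
\end{proof}

\subsection{Monodromy}

Fix a type $\E$ with $r\geq1$. Proposition \ref{Pglue} does not require the genus of the cover to be
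constant. So we can let the local torsors degenerate to trivial ones, and compute the monodromy there.
We also degenerate the base curve. If $h=0$, one can take $\CX=\PP_{R}$ and omit all mention of the
$D_i$ and the $w_i$.

\begin{lemma}\label{Ldeg}
There is a projective semistable curve $\CX$ over a trait $R$, whose geometric generic fibre is the base
curve of the generic point of $\Sigma$, and whose special fibre is
$X_0=X^-\cup D_1\cup\cdots\cup D_f$. Here $X^-$ is a tree of smooth curves of $p$-rank $0$, and the $D_i$
are disjoint projective lines, each meeting $X^-$ in two points.
\end{lemma}

\begin{proof}
If $f=0$, take a constant family. If $h=f=1$, start with the Tate curve. Let $h\geq2$, and choose
$f_i\in\{0,1\}$ with $f_1+\cdots+f_h=f$. By \cite[Prop.\ 3.5]{AP}, the closure in $\overline\CM_h$ of any
component of the $p$-rank $f$ stratum contains the image, under clutching, of a component of
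\[
\overline\CM^{f_1}_{1,1}\times\overline\CM^{f_2}_{1,2}\times\cdots\times
\overline\CM^{f_{h-1}}_{1,2}\times\overline\CM^{f_h}_{1,1},
\]
where the superscripts denote $p$-ranks. The factors with $f_i=1$ are irreducible. So the closure contains
a chain of $f$ nodal cubics and $h-f$ supersingular elliptic curves; take a trait realizing this
specialization. Now subdivide each edge of the dual graph at least twice, by base change and blowing up.
Choose one new component $D_i$ on each original edge outside a spanning tree.
\end{proof}

Choose a rational function $x$ on $\CX$ which restricts to a separating function on each component of $X_0$,
of degree one on each $D_i$. Let $\CU\subset\CX$ be the open set where $x$ is \'etale over $\Aa_R$. Put
\[
B=\Conf_r(\CU/R)\times\prod_{j=1}^r(\tilde C_j\times{\mathbb A}^2),\qquad t_j=x-x(x_j).
\]
This scheme is normal and irreducible. Let $(\epsilon_j,b_j)$ be the coordinates on the $j$th plane. Let
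$L_j$ be the pullback of the universal $I_j$-torsor on $\Aa\times\tilde C_j$ by $b_j+\epsilon_j/t_j$,
induced to $G$. Where $\epsilon_j\neq0$, it belongs to $C_j$. Where $\epsilon_j=b_j=0$, it is trivialized by
the marked point. Let $H=H_G$ be the resulting scheme of gluings on $\CX$.

Fix a closed point $o$ of the special fibre of $B$ at which all $x_j$ lie on $X^-$ and all
$\epsilon_j=b_j=0$. Let $(Z_j,z_j)$ be its coordinate in $\tilde C_j$, and let $Z_j^\circ$ be the part of
$Z_j$ above $\Aa$. A point of $H$ above $o$ is a $G$-torsor on $X_0$ with a point $y_j$ above each $x_j$.
Such a torsor is trivial on $X^-$, because the components have $p$-rank $0$. Trivialize it there, and write
$y_j=(x_j,u_j)$. Order the two nodes of $D_i$. Transport along $D_i$, from the first node to the second, is
left multiplication by some $w_i\in G$. So the fibre of $H$ above $o$ is the set of tuples
\[
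(w;u)=(w_1,\ldots,w_f;u_1,\ldots,u_r)\in G^{f+r}
\]
modulo $(w;u)\mapsto(awa^{-1};au)$ for $a\in G$. For such a tuple, put
\[
J_j=u_jI_ju_j^{-1},\qquad A_j=\langle w_1,\ldots,w_f,\ J_i\ (i\neq j)\rangle .
\]

\begin{lemma}\label{Lconst}
Let $Q$ be a $p$-group, let $B'\subset B$ be connected and closed with $o\in B'$, and let $H_Q\to B'$ be
the scheme of gluings of trivial local $Q$-torsors. Then $H_Q$ is a disjoint union of open and closed subsets
indexed by the isomorphism classes of $Q$-torsors $\CX'$ on $\CX$. The subset for $\CX'$ consists of the
points whose torsor is geometrically a pullback of $\CX'$.
\end{lemma}

\begin{proof}
That subset is the image of the finite \'etale $B'$-scheme $\prod_jx_j^*\CX'$. Torsors on $X_0$ extend
uniquely to $\CX$, so these images partition the fibre above $o$. Hence they partition $H_Q$.
\end{proof}

\begin{proposition}\label{Pmoves}
Each of the following moves, which changes one coordinate of a tuple, preserves the connected component of
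$H$ containing it:
\begin{enumerate}
\item[(M1)] $u_j\mapsto u_j\sigma$ with $\sigma\in I_j$;
\item[(M2)] $u_j\mapsto au_j$ with $a\in A_j$;
\item[(M3)] $w_i\mapsto w_i\sigma$ with $\sigma\in J_j$, for any $i$ and $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(M1). For $z\in Z_j^\circ$, put $\epsilon_j=0$ and let $b_j$ be the image of $z$. Then $z$ trivializes $L_j$.
Keep the torsor on $X_0$ fixed and send $z$ to $y_j$. This defines a morphism from the connected curve
$Z_j^\circ$ to $H$. It takes $z_j$ to the given tuple and $z_j\sigma^{-1}$ to the new one.

(M2). Write $A=A_j$, and let $B'\subset B$ be the locus $\epsilon_j=b_j=0$. Define local $A$-torsors over $B'$
as follows. At $x_j$ take the trivial one. At $x_i$, for $i\neq j$, induce the $I_i$-torsor above along
$\sigma\mapsto u_i\sigma u_i^{-1}$. For every $i$, including $j$, the $G$-torsor induced from it is identified
with $L_i$ by $(z,v)\mapsto(z,u_i^{-1}v)$. This gives a morphism $H_A\to H$, which above $o$ is
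\[ (w;a_1,\ldots,a_r)\mapsto(w;a_1u_1,\ldots,a_ru_r). \]
Let $\Gamma$ be the connected component of $H_A$ through $(w;1,\ldots,1)$. The group $A$ acts on $H_A$ by
moving $y_j$ in its fibre. It is enough to show that this action preserves $\Gamma$.

Take a geometric point of $\Gamma$ above the generic point of $B'$. It gives an $A$-torsor $Y$ on a smooth
curve punctured at the $x_i$ with $i\neq j$, with inertia groups conjugate to the $J_i$. Suppose $Y$ is
disconnected. Then its pushout along some nonzero $\chi:A\to\ZZ/p$ is trivial. This $\chi$ kills the $J_i$
for $i\neq j$. Applying Lemma \ref{Lconst} to the image of $\Gamma$ in $H_{\ZZ/p}$ shows that $\chi$ also kills
$w_1,\ldots,w_f$. So $\chi=0$, a contradiction. Thus $Y$ is irreducible. Letting $(x_j,y_j)$ run over the part
of $Y$ above $\CU$ gives a connected curve in $H_A$ which contains the whole $A$-orbit of the chosen point.

(M3). Let $\CY$ be the extension to $\CX$ of the torsor on $X_0$. Each connected component of $\CY$ has a
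connected reduced special fibre, hence a geometrically irreducible generic fibre. Therefore, keeping all
$\epsilon$ and $b$ equal to $0$, we can move $y_j$ within its connected component of $\CY$ without changing the
component of $H$. Move it above a point of $D_i$, onto the sheet which has coordinate $u_j$ at the first node.

Now $\xi=1/t_j$ is a coordinate on $D_i$ with its pole at $x_j$. Let $\xi_1\neq\xi_2$ be its values at the two
nodes. For $z\in Z_j^\circ$, define $(\epsilon_j,b_j)$ by requiring that $b_j+\epsilon_j\xi_1=0$ and that
$b_j+\epsilon_j\xi_2$ be the image of $z$. On $D_i-\{x_j\}$, replace the torsor by the pullback of $Z_j^\circ$
along $b_j+\epsilon_j\xi$, induced to $G$. Its germ at $x_j$ is $L_j$. Attach it to $X^-\times G$ by
$z_j\mapsto u_j$ at the first node and $z\mapsto w_iu_j$ at the second. This defines a morphism
$Z_j^\circ\to H$. At $z=z_j$ nothing has changed. At $z=z_j\tau^{-1}$, with $\tau\in I_j$, the only change is
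that $w_i$ is replaced by $w_iu_j\tau u_j^{-1}$. Finally, move $y_j$ back through the first node.
\end{proof}

\subsection{Irreducible components of the $p$-rank strata}

The remaining step is group theory. As in the study of Nielsen transformations \cite{Du}, the moves are most
effective on a tuple with a redundant entry.

\begin{theorem}\label{Tirr}
Let $\E$ be a type as in Notation \ref{Ntype}. Then $\CM_\E$ is irreducible in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ has nilpotency class at most two;
\item[(ii)] no entry of $\E$ is essential;
\item[(iii)] $f=0$ and exactly one entry of $\E$ is essential;
\item[(iv)] $f>d(G/N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $r\geq1$. By Lemma \ref{Lconst}, the generic point of $\Sigma$ is represented by a $G/N$-torsor
$\CX'$ on $\CX$, and the locus $H'\subset H$ where $Y/N$ is a pullback of $\CX'$ is open and closed. The special
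fibre of $\CX'$ is connected, so it is given by a generating tuple $\bar w$ of $G/N$. Each point of $H'$ above
$o$ is represented by an element of
\[ \mathcal T=\{(w;u)\in G^{f+r}: w\bmod N=\bar w\}. \]
For such a tuple, the $w_i$ and the $J_j$ generate $G$.

Consider the dense open subset of $H'$ which lies over the generic point of $\Spec R$ and has all
$\epsilon_j\neq0$. Its points define points of $\CM_\E$, and by Lemma \ref{Lparam} all generic members occur. The
connected components of $H'$ are irreducible, since $B$ is normal, and each of them meets the fibre above $o$.
The centre $Z(G)$ acts on each $L_j$, hence on $H'$, without changing the underlying torsor. Above $o$ this
action is
\begin{enumerate}
\item[(M4)] $u_j\mapsto u_j\sigma$ with $\sigma\in Z(G)$.
\end{enumerate}
By Lemma \ref{Lgood} and Proposition \ref{Pmoves}, the number of components of $\CM_\E$ is thus at most the
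number of orbits of (M1)--(M4) on the fibre of $H'$ above $o$.

It is enough to show that each $u_j$ can be changed arbitrarily, leaving the other coordinates as they were.
For then (M3) multiplies $w_i$ by elements of all conjugates of all $I_j$, hence by any element of $N$, and the
moves are transitive on $\mathcal T$.

(i) The group $G/Z(G)$ is abelian, so $G=A_jJ_jZ(G)$. Hence $A_ju_jI_jZ(G)=G$.

(ii) Suppose $C_j$ is not essential. A homomorphism $G\to\ZZ/p$ which kills $A_j$ also kills $J_j$, so it is zero.
Hence $A_j=G$ for every tuple in $\mathcal T$, and (M2) changes $u_j$ arbitrarily.

(iii) Let $C_1$ be the essential entry. As in (ii), $u_2,\ldots,u_r$ can be changed arbitrarily. So (M2) can
multiply $u_1$ on the left by any element of the normal subgroup $N'$ generated by $I_2,\ldots,I_r$. Since $f=0$,
the group $I_1$ surjects onto $G/N'$. Hence $N'u_1I_1=G$.

(iv) After reordering, $P=\langle w_1,\ldots,w_{f-1}\rangle$ surjects onto $G/N$. For $a\in P$, apply (M2) with
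$a$, then (M3), then (M2) with $a^{-1}$. This multiplies $w_f$ by any element of $aJ_ja^{-1}$ and changes nothing
else. The group generated by all the $aJ_ja^{-1}$ contains the $J_j$ and is normalized by $P$. As $P$ and the
$J_j$ generate $G$, it equals $N$. So $w_f$ can be replaced by $w_fn$ for any $n\in N$. Do so, multiply $u_j$ on the
left by $w_fn$, restore $w_f$, and multiply $u_j$ on the left by $w_f^{-1}$. The result is $u_j\mapsto nu_j$. Since
$G=PN$, the coordinate $u_j$ can be changed arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} and Corollary \ref{C1}]
Parts (1) and (2) are the case $h=0$ of Proposition \ref{Pdim} and Theorem \ref{Tirr}. For (3), the homomorphisms
attached to the $m$ essential entries are linearly independent, so $m\leq d(G)$. The coordinates $u_j$ of the other
entries can be changed arbitrarily, as in (ii) above. Since tuples are taken modulo the diagonal action of $G$,
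at most $|G|^{m-1}$ orbits remain. The corollary now follows from Proposition \ref{Pab}.
\end{proof}

\begin{example}
For $G=\ZZ/p$, an admissible chain is determined by its last nonzero index $e-1$, which must be prime to $p$. Then
$\delta+1=e-\lfloor(e-1)/p\rfloor$. This gives the components and dimensions found in \cite[Thm.\ 1.1]{PZ}, with
the action of $G$ now included in the data.
\end{example}

\begin{example}
A $G$-curve with $h=0$ is ordinary if and only if all $\gamma_j=0$. A $p$-group acting on $\PP$ is elementary abelian.
So the local components with $\gamma=0$ correspond to the conjugacy classes of elementary abelian subgroups $I\neq1$,
and $\delta=\log_p|I|$. Let $p=2$, and let $G$ be dihedral of order $8$. There are three classes of order $2$ and two
of order $4$. A type with $n$ entries of order $2$ and $n'$ of order $4$ has $g=4n+6n'-7$. So every component of
$\CM_{g,g}(G)$ has dimension $(g+1)/2$. There are two components for $g=3$ and four for $g=5$.
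\end{example}

\section{Reducibility results and open questions}\label{S4}

In this section, we prove Theorem \ref{T2}. The components are separated by a symmetry of the local data which some
global covers share and others do not.

\subsection{Symmetric covers}

\begin{notation}\label{Nsym}
Let $G_0$ be a $p$-group generated by two non-conjugate elementary abelian subgroups $V_1$ and $V_2$. Let $\tau$ be an
automorphism of $G_0$ preserving each of them, and let $\zeta\in k^*$. Suppose $\ell_1\subset V_1\otimes k$ and
$\ell_2\subset V_2\otimes k$ are lines on which $\tau$ acts by $\zeta^{-1}$ and $\zeta$ respectively. Suppose that
$\ell_j$ is not contained in $V\otimes k$ for any proper subgroup $V$ of $V_j$. Let $H\to\ell_1\times\ell_2$ be the
scheme of gluings on $\PP$ of the $G_0$-torsors $L_1$ at $0$ and $L_2$ at $\infty$ induced from
\[ \wp(y)=a_1/x,\qquad \wp(y)=a_2x,\qquad (a_1,a_2)\in\ell_1\times\ell_2 . \]
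Identify its fibre above the origin with $G_0$ by $(u_1,u_2)\mapsto u_1^{-1}u_2$. A $G_0$-torsor on
$\PP-\{0,\infty\}$ is {\it symmetric} if its pullback along $x\mapsto\zeta x$ is isomorphic to its pushout along
$\tau$. An element $u\in G_0$ is {\it symmetric} if $\tau(u)\in\Cent(V_1)\,u\,\Cent(V_2)$, where $\Cent$ denotes the
centralizer in $G_0$.
\end{notation}

\begin{lemma}\label{Lsym}
Suppose a geometric point of $H$ with $a_1,a_2\neq0$ lies on the same connected component as $u\in G_0$. Then its torsor
is symmetric if and only if $u$ is.
\end{lemma}

\begin{proof}
The map $y\mapsto\tau(y)$ identifies the pushout of $L_j$ along $\tau$ with its pullback along $x\mapsto\zeta x$. So
pushing out along $\tau$ and pulling back along $x\mapsto\zeta^{-1}x$ defines an automorphism $\theta$ of $H$ over
$\ell_1\times\ell_2$. Above the origin it is $u\mapsto\tau(u)$. The group $\Cent(V_j)$ acts on $L_j$, and it is the full
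automorphism group when $a_j\neq0$. The pair $(c_1,c_2)\in\Cent(V_1)\times\Cent(V_2)$ acts above the origin by
$u\mapsto c_1^{-1}uc_2$. In both cases, then, symmetry means that $\theta$ agrees with some $(c_1,c_2)$ at the point in
question. This condition is open and closed, because $H$ is finite \'etale over $\ell_1\times\ell_2$.
\end{proof}

We apply the lemma as follows. Let $G\to G_0$ be a surjection and let $\E$ be a type for $G$ with $h=0$. Say that $\E$
{\it lies over} the data of Notation \ref{Nsym} if $I_j$ maps to $1$ for $j>2$ and if, for $j=1,2$, the group $I_j$ maps
onto $V_j$ and the generic cover in $C_j$ has $V_j$-quotient $\wp(y)=a_jx$ with $a_j$ on $\ell_j$. Take a geometric
generic point of a base $B_T$ from Section \ref{Sdim}, and move $x_1,x_2$ to $0,\infty$. The change of parameters only
rescales $a_1$ and $a_2$. By the surjectivity in Proposition \ref{Pglue}, every $G_0$-torsor with these germs is a
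quotient of a generic member of $\CM_\E$. So every connected component of $H$ is reached by a generic member. Moreover,
symmetry of the $G_0$-quotient depends only on the $G$-curve: the inertia groups distinguish the two branch points, and
these determine the map $x\mapsto\zeta x$.

\subsection{Ordinary covers with many components}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Let $V_j=\langle\sigma_j\rangle$ have order $p$. The free product $V_1*V_2$ embeds in its pro-$p$ completion $\Pi$, and each
$V_j$ is its own centralizer in $\Pi$ \cite[Section 9.1, Thm.\ 9.1.12]{RZ}. Let $\tau$ invert $\sigma_1$ and $\sigma_2$, let
$\zeta=-1$, and let $\ell_j=V_j\otimes k$. Let $\Pi=\Pi_0\supset\Pi_1\supset\cdots$ be the Frattini series. Notation
\ref{Nsym} applies to $\Pi/\Pi_n$ for each $n\geq1$.

Given $n\geq1$, choose $u\neq1$ in $(V_1*V_2)\cap\Pi_n$. Since $p$ is odd, $\tau$ changes each letter of the reduced word $u$,
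so $\tau(u)\neq u$. Reducing modulo $\Pi_1$ then shows that $\tau(u)\notin V_1uV_2$. By compactness, $u$ is not symmetric in
$\Pi/\Pi_{n'}$ for some $n'>n$. It is trivial, hence symmetric, in $\Pi/\Pi_n$. Repeating this gives
$1=n_0<n_1<\cdots<n_c$ and elements $u^{(1)},\ldots,u^{(c)}$ such that $u^{(i)}$ is symmetric in $\Pi/\Pi_{n_l}$ exactly
when $l<i$. Put $G_0=\Pi/\Pi_{n_c}$.

For $j=1,2$, choose $\chi_j:W\to\ZZ/p$ which is nonzero on $W_j$ and zero on the other $W_i$. Let $G$ be the fibre product of
$(\chi_1,\chi_2):W\to(\ZZ/p)^2$ and $G_0\to\Pi/\Pi_1=(\ZZ/p)^2$. Its Frattini quotient is $W$. For $1\leq j\leq r$, let
\[ I_j=\{(v,\sigma_1^{\chi_1(v)}\sigma_2^{\chi_2(v)}):v\in W_j\}, \]
and let $C_j$ be the local component with group $I_j$ and genus $0$. This type $\E$ lies over the data for $G_0$. Apply Lemma
\ref{Lsym} to each quotient $\Pi/\Pi_{n_l}$. For every $i$, it yields a generic member of $\CM_\E$ whose
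$\Pi/\Pi_{n_l}$-quotient is symmetric exactly when $l<i$. These $c$ generic members are distinct.
\end{proof}

\subsection{A group of class three}

Let $p$ be arbitrary. Let $V=\FF_p^2$, and choose $M\in{\rm GL}(V)$ with no eigenvalue in $\FF_p$. The first step is to find a
local component which forces a symmetry.

\begin{lemma}\label{Lrigid}
There are a $p$-group $I$ of class two, a surjection $I\to V$, and a local component $C$ with group $I$, such that every cover in
$C$ has $V$-quotient $\wp(y)=ax$ with $a$ an eigenvector of $M$.
\end{lemma}

\begin{proof}
Define $\beta:V\times V\to V$ by $\beta(a,b)=(\det(a,b),\det(a,Mb))$. Its values span $V$. Let $I=V^3$ with the product
\[ (v_1,v_2,v_3)(v_1',v_2',v_3')=(v_1+v_1',\,v_2+v_2',\,v_3+v_3'+\beta(v_1',v_2)), \]
and map $I$ to $V$ by the first coordinate. The third factor is the commutator subgroup. Every pointed $I$-torsor on $\Aa_K$ has
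equations
\[ \wp(y_1)=\phi_1,\qquad\wp(y_2)=\phi_2,\qquad\wp(y_3)=\phi_3+\beta(y_1,\phi_2), \]
where the $\phi_i\in V\otimes K[x]$ involve only exponents prime to $p$. Indeed, these equations define an $I$-torsor, and any two
lifts of a $V^2$-torsor differ by a central twist. Put $e=2p-1$. Consider the condition
\begin{enumerate}
\item[(A)] all nonzero characters of the first factor have jump $1$, and all nonzero characters of the second factor have jump $e$.
\end{enumerate}
It says that $\phi_1=ax$ and $\phi_2=bx^e+(\text{lower terms})$, where each of $a$ and $b$ has $\FF_p$-independent coordinates.
Assume (A). Then the cover $Z$ is connected, and its $V$-quotient $Z'$ has genus $0$. Choose a coordinate $y$ on the affine line
$Z'-\{\infty\}$. As polynomials in $y$, the function $x$ has degree $p^2$, the coordinates of $y_1$ have degree $p$, and $dx/dy$ is a
nonzero constant. We claim that the condition
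\begin{enumerate}
\item[(B)] every $\ZZ/p$-quotient of $Z\to Z'$ has jump at most $ep^2$
\end{enumerate}
holds if and only if $\deg\phi_3\leq e$ and $\beta(a,b)=0$.

These quotients are given by the functions $\psi=\lambda(\phi_2)+\mu(\phi_3)+\mu\beta(y_1,\phi_2)$, for linear forms $\lambda,\mu$
on $V$. Write $\psi=\psi_0+\psi_1^p$, where $\psi_0\in K[y]$ involves only exponents prime to $p$. The jump is at most
$\max(\deg\psi_0,\deg\psi/p)$, and it equals $\deg\psi_0$ if $\deg\psi_0>\deg\psi/p$. If $\psi_0\neq0$, then
$\deg\psi_0=1+\deg(d\psi/dx)$, with degrees taken in $y$. Since $dy_1/dx=-a$,
\[ d\psi/dx=\lambda(\phi_2')+\mu(\phi_3')-\mu\beta(a,\phi_2)+\mu\beta(y_1,\phi_2'). \]
Suppose $\mu(\phi_3)$ has degree $n>e$ in $x$. Then $n\geq e+2$, because $p\mid e+1$. So $\deg\psi=np^2$, and the jump is
$(n-1)p^2+1>ep^2$. Otherwise $\deg\psi\leq ep^2+p$, and $d\psi/dx$ is $-\mu\beta(a,b)x^e$ plus terms of degree less than $ep^2$. The
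jump is then $ep^2+1$ if $\mu\beta(a,b)\neq0$, and at most $ep^2$ if not. This proves the claim.

Taking $a=b$ to be an eigenvector of $M$ and $\phi_3=0$ gives a cover satisfying (A) and (B). Let $C$ be a component containing it.
Both conditions depend only on the ramification filtration, so they hold throughout $C$. Finally, $\beta(a,b)=0$ with $a,b\neq0$
forces $a$ to be an eigenvector of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Let $\ell\subset V\otimes k$ be the eigenline containing $a$ at the generic point of $C$, and let $\zeta$ be its eigenvalue. Let $V_1$
and $V_2$ be copies of $V$, with $\ell_1=\ell_2=\ell$. Consider the graded algebra obtained from the tensor algebra of $V_1\oplus V_2$
by killing $V_1\otimes V_1$, $V_2\otimes V_2$, and everything of degree at least $4$. Embed $V_j$ in its unit group by $v\mapsto1+v$.
The group $G_0$ generated by $V_1$ and $V_2$ is a $p$-group of class at most three. Let $\tau$ act by $M^{-1}$ on $V_1$ and by $M$ on
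$V_2$. These data satisfy the conditions of Notation \ref{Nsym}.

Suppose an element of $G_0$ commutes with $V_1$. Its part of degree $1$ lies in $V_1$. Write its part of degree $2$ as $\eta+\eta'$,
with $\eta\in V_1\otimes V_2$ and $\eta'\in V_2\otimes V_1$. Then $\eta\otimes v=v\otimes\eta'$ for all $v\in V_1$. As $\dim V_1=2$, this
forces $\eta=\eta'=0$. The same argument applies to $V_2$.

Choose nonzero $v_j\in V_j$, and let $u$ be the commutator of $1+v_1$ and $1+v_2$. Modulo degree $3$, it equals $1+v_1v_2-v_2v_1$.
Suppose $\tau(u)=c_1uc_2$ with $c_j\in\Cent(V_j)$. Comparing terms of degree $1$ shows that $c_1\equiv c_2\equiv1$ modulo degree $3$.
Comparing terms of degree $2$ then gives $M^{-1}v_1\otimes Mv_2=v_1\otimes v_2$. This is impossible, since $M$ has no eigenvector in $V$.
So $u$ is not symmetric, whereas $1$ is.

Embed $I$ in $G_0\times I\times I$ in two ways. The first is $\sigma\mapsto(\bar\sigma,\sigma,1)$, where $\bar\sigma$ is the image in
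$V_1$. The second is $\sigma\mapsto(\bar\sigma,1,\sigma)$, where $\bar\sigma$ is the image in $V_2$. Let $G$ be generated by the two
images $I_1$ and $I_2$, and let $\E$ consist of the two corresponding copies of $C$. This type lies over the data for $G_0$, and
$g\geq s\geq2$. By Lemma \ref{Lsym}, one generic member of $\CM_\E$ has a symmetric $G_0$-quotient and another does not. So $\CM_\E$ is
reducible. The class of $G$ is at most three, hence exactly three by Theorem \ref{T1}(2).
\end{proof}

\subsection{Open questions}

\paragraph{Question 1:}
Fix $G$. Is $\CM_\E$ irreducible whenever $h=0$ and all Artin-Schreier quotients of the covers have sufficiently large genus?

\smallskip
All the reducible examples above have Artin-Schreier quotients of genus $0$.

\paragraph{Question 2:}
Does Theorem \ref{T2}(2) hold for $p=2$?

\smallskip
The proof above uses inversion on $\ZZ/p$, which is trivial when $p=2$.

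\begin{thebibliography}{99}

\bibitem{AP} J.~Achter and R.~Pries.
Monodromy of the $p$-rank strata of the moduli space of curves.
{\em Int. Math. Res. Not.}, (15):Art. ID rnn053, 2008. arXiv:0707.2110.

\bibitem{BL} A.~Beauville and Y.~Laszlo.
Un lemme de descente.
{\em C. R. Acad. Sci. Paris S\'er. I Math.}, 320:335--340, 1995.

\bibitem{BM} J.~Bertin and A.~M\'ezard.
D\'eformations formelles des rev\^etements sauvagement ramifi\'es de courbes alg\'ebriques.
{\em Invent. Math.}, 141:195--238, 2000.

\bibitem{CK} G.~Cornelissen and F.~Kato.
Equivariant deformation of Mumford curves and of ordinary curves in positive characteristic.
{\em Duke Math. J.}, 116:431--470, 2003.

\bibitem{Crew} R.~Crew.
\'Etale $p$-covers in characteristic $p$.
{\em Compositio Math.}, 52:31--45, 1984.

\bibitem{DH} H.~Dang and M.~Hippold.
The moduli space of cyclic covers in positive characteristic. arXiv:2306.14711.

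\bibitem{Du} M.~J. Dunwoody.
Nielsen transformations.
In {\em Computational Problems in Abstract Algebra}, pages 45--46. Pergamon, 1970.

\bibitem{FvdG} C.~Faber and G.~van~der Geer.
Complete subvarieties of moduli spaces and the Prym map.
{\em J. Reine Angew. Math.}, 573:117--137, 2004.

\bibitem{FV} M.~Fried and H.~V\"olklein.
The inverse Galois problem and rational points on moduli spaces.
{\em Math. Ann.}, 290:771--800, 1991.

\bibitem{Ga} M.~Garuti.
Linear systems attached to cyclic inertia.
In {\em Arithmetic fundamental groups and noncommutative algebra}, Proc. Sympos. Pure Math. 70,
pages 377--386. Amer. Math. Soc., 2002.

\bibitem{Gu} F.~Gundlach.
Counting abelian extensions by Artin-Schreier conductor. Preprint, 2024.

\bibitem{GS1} F.~Gundlach and B.~Seguin.
Counting two-step nilpotent wildly ramified extensions of function fields. arXiv:2502.18207.

\bibitem{GS2} F.~Gundlach and B.~Seguin.
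Lifts of unramified twists and local-global principles. arXiv:2603.15544.

\bibitem{Ha} D.~Harbater.
Moduli of $p$-covers of curves.
{\em Comm. Algebra}, 8:1095--1122, 1980.

\bibitem{Katz} N.~Katz.
Local-to-global extensions of representations of fundamental groups.
{\em Ann. Inst. Fourier}, 36(4):69--106, 1986.

\bibitem{KM} N.~Katz and B.~Mazur.
{\em Arithmetic moduli of elliptic curves}. Princeton University Press, 1985.

\bibitem{KW} M.~Kosters and D.~Wan.
Genus growth in $\ZZ_p$-towers of function fields. arXiv:1703.05420.

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly.
{\em Champs alg\'ebriques}. Springer, 2000.

\bibitem{PZ} R.~Pries and H.~J. Zhu.
The $p$-rank stratification of Artin-Schreier curves.
{\em Ann. Inst. Fourier}, 62(2):707--726, 2012.

\bibitem{RZ} L.~Ribes and P.~Zalesskii.
{\em Profinite groups}. Second edition, Springer, 2010.

\bibitem{TY} F.~Tonini and T.~Yasuda.
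Moduli of formal torsors II. arXiv:1909.09276.

\bibitem{Zh} J.~Zhang.
Moduli of certain wild covers of curves. arXiv:1904.03763.

\end{thebibliography}
\end{document}
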